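# A Folding Proof of the Cube-Root Bound for Online Windows Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online windows scheduling without migration, tasks with integer periods $a_1,a_2,\dots$ arrive one at a time. On arrival, task $i$ irrevocably receives a channel and a set of days on that channel that meets every block of $a_i$ consecutive days. At least $H=\lceil\sum_i 1/a_i\rceil$ channels are necessary. Bar-Noy, Ladner, and Tamir [SODA 2004, TALG 2007] showed that $H+O(\sqrt H)$ channels suffice online and that $H+\Omega(\log H)$ may be needed.

We close this gap up to logarithmic factors by giving a deterministic online algorithm that uses $H+O(H^{1/3}\log^{2/3}H)$ channels. The algorithm uses unfolding with real periods, as developed by Kawamura and by Fujiwara, Gutowski, Ouchi, and Wolff, in the online setting. Most channels start as a two-task instance with real periods and are unfolded on demand. The same bound follows for online unit-fraction bin packing, where it also improves on $H+O(\sqrt H)$.

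We also prove that every online algorithm for this scheduling problem, even a randomized one, needs $H+\Omega(H^{1/3}/\log^{2/3}H)$ channels in the worst case. This bound follows from the large sieve inequality.

## 1 Introduction

An *instance* of windows scheduling is a sequence $A=(a_1,\dots,a_n)$ of positive integers, where $a_i$ is the *period* of task $i$. Days are numbered by $\mathbb N=\{1,2,\dots\}$. A *schedule* gives each task $i$ one channel and a set $S_i\subseteq\mathbb N$ of days. It is *valid* if tasks on the same channel have disjoint sets and the following holds for each task $i$:

> every block of $a_i$ consecutive days contains a day of $S_i$.

A task never changes its channel, so this is the version *without migration*. The case of one channel is pinwheel scheduling.

The *density* of $A$ is $\mathrm D(A)=\sum_i 1/a_i$. A channel carries density at most 1, so every valid schedule uses at least $H=\lceil \mathrm D(A)\rceil$ channels. The *excess* of a schedule is its number of channels minus $\mathrm D(A)$. For example, $(2,4,4)$ fits on one channel by repeating `ABAC`. The instance $(2,3,6)$ has the same density but needs two channels.

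An *online* algorithm fixes the channel and the set $S_i$ of task $i$ before it sees task $i+1$. It knows neither $n$ nor $H$. Offline, excess $O(\log H)$ is always achievable [1]. Online, the following bounds are known.

**Theorem 1** (Bar-Noy, Ladner, and Tamir [2]). *There is an online algorithm that uses $H+O(\sqrt H)$ channels. Every deterministic online algorithm uses $H+\Omega(\log H)$ channels on some instances.*

To our knowledge, neither bound has been improved since. The square root balances two natural options. Reserving separate channels for each period below $W$ can leave about $W$ channels unfilled. Rounding periods near $W$ down, even by one, can cost about $H/W$ channels.

Our main theorem beats this balance. Logarithms are binary, and asymptotic statements refer to $H\to\infty$.

**Theorem 2.** *There is a deterministic online algorithm that uses $H+O(H^{1/3}\log^{2/3}H)$ channels.*

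The exponent $1/3$ is optimal, and randomization does not improve it.

**Theorem 3.** *There is a constant $\kappa>0$ with the following property. For every deterministic or randomized online algorithm and every sufficiently large $h$, there is an instance $A$ with $\mathrm D(A)\le h$ on which the expected excess is at least $\kappa h^{1/3}/\log^{2/3}h$. Offline, $A$ can be scheduled on at most $\mathrm D(A)+2$ channels.*

If we forget the days and treat channels as bins, Theorem 2 also improves the bound $H+O(\sqrt H)$ of [2] for packing unit fractions.

**Corollary 4.** *Items of sizes $1/a_1,1/a_2,\dots$ can be packed online into $H+O(H^{1/3}\log^{2/3}H)$ bins of size 1.*

The proof of Theorem 2 rests on three lemmas, in which $g\ge4$ is a power of two. The first two handle periods below $g^2$. The third reduces all other periods to this case.

**Lemma 5.** *Instances with all periods below $g$ can be scheduled online with excess at most $g-1$.*

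**Lemma 6.** *Let $W$ be a power of two with $g\le W\le g^2/2$. Every instance $A$ with all periods in $[W,2W)$ can be scheduled online on a number $C$ of channels that satisfies*
$$C\le \mathrm D(A)+6C/g^2+11g .$$

**Lemma 7.** *Every instance $A$ can be converted online into an instance $B$ with all periods below $g^2$ and $\mathrm D(B)\le(1+2/g^2)\,\mathrm D(A)+1$, such that an online schedule for $B$ yields an online schedule for $A$ on the same channels.*

There are $\log g$ choices of $W$, so the lemmas together give excess $O(H/g^2+g\log g)$. We finish the proof in Section 4 by doubling $g$ as the density grows.

We take real periods and unfolding from the work on the $5/6$-bound for pinwheel scheduling by Kawamura [11] and by Fujiwara, Gutowski, Ouchi, and Wolff [7]. There, tasks are *folded* into fewer tasks, whose periods may be real numbers, and a potential keeps the losses from accumulating. A schedule for the folded instance is then *unfolded* by dealing out its days in rotation.

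An online algorithm does not know which tasks will be folded together. We therefore schedule the folded instance first. For Lemma 6, it has just two tasks, with real periods $1/\xi$ and $1/(1-\xi)$, and these fill a channel. We call $\xi$ the *threshold* of the channel. The days of the first task form the *remainder*. The days of the second are unfolded into several *containers*. Each of these parts is unfolded further only when a task asks for it.

The table shows an example with two containers. Each entry is the number of tasks of the given period that the part is guaranteed to hold.

| Threshold | Remainder, period 13 | Container, period 13 | Remainder, period 11 | Container, period 11 |
|---|---|---|---|---|
| $3/13$ | 3 | 5 | **2** | 4 |
| $3/11$ | 3 | **4** | 3 | 4 |

Threshold $3/13$ is perfect for period 13, since $3+2\cdot5=13$. Threshold $3/11$ is perfect for period 11. Under either threshold, the other period gets its full count from one kind of part and falls short on the other, as shown in bold. Our algorithm shares channels among many periods with nearly equal perfect thresholds. It moves the threshold so that shortfalls are rare.

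**Related work.** Pinwheel scheduling goes back to Holte, Mok, Rosier, Tulchinsky, and Varvel [9]. Kawamura [11] proved that density at most $5/6$ suffices for one channel, and Fujiwara et al. [7] extended this to real periods. Deciding whether one channel suffices is NP-hard [12] and was recently shown to be PSPACE-complete [6].

Bar-Noy and Ladner [1] introduced windows scheduling as a model of broadcasting on several channels. Online variants in which tasks may leave, or may be reallocated, are studied in [3, 4].

**Attribution.** Folding and unfolding are due to Gąsieniec, Smith, and Wild [8] and Kawamura [11]. Their combination with real periods, which we took from [7], and with a potential originates in [11]. That two periods of total density 1 fill a channel is shown in [10] for integers and in [11] for reals. Serving large periods through binary trees follows [1, 2], and our grouping of periods resembles linear grouping in bin packing [5]. We use no computer-assisted result. The proofs rely on two external theorems, the large sieve inequality and the prime number theorem.

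**Organization.** Section 2 proves Lemma 7. Section 3 develops thresholds and an operation that repairs a badly chosen threshold. Section 4 presents the algorithm and proves Theorem 2. Section 5 proves Theorem 3.

## 2 Period Reduction

A *seat for period $a$* is a set of days on one channel that meets every block of $a$ consecutive days. Its *value* is $1/a$. A seat for $a$ also serves every larger period.

*Proof of Lemma 7.* Tasks with period below $g^2$ are passed to $B$ unchanged. For a period $a\ge g^2$, choose $k\ge1$ with $g^2/2\le a/2^k<g^2$, and let $v=\lfloor a/2^k\rfloor$. Then $v2^k\le a<(v+1)2^k$ and $v\ge g^2/2$, so
$$\frac1{v2^k}\le\Bigl(1+\frac2{g^2}\Bigr)\frac1a .$$
The task receives a seat for $v2^k$, which we obtain recursively.

- If $k=0$, append a task of period $v$ to $B$ and take its days.
- If $k\ge1$ and there is a spare seat for $v2^k$, take it.
- Otherwise, obtain a seat for $v2^{k-1}$ and deal its days alternately into two sets. Take one set and keep the other as a spare.

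In the last case, every block of $v2^k$ days contains two successive days of the divided seat. Hence both sets are seats for $v2^k$.

Define the potential $P$ as $\mathrm D(B)$ minus the total value of the spare seats. By induction on $k$, obtaining a seat for $v2^k$ raises $P$ by exactly $1/(v2^k)$. A task passed on unchanged raises $P$ by its density. Thus $P\le(1+2/g^2)\mathrm D(A)$.

There is at most one spare seat for each pair $(v,k)$ with $k\ge1$. The total value of the spare seats is therefore at most
$$\sum_{g^2/2\le v<g^2}\ \sum_{k\ge1}\frac1{v2^k}\le1. \qquad\square$$

## 3 Streams and Thresholds

A *stream* is a periodic set $X=\{x_1<x_2<\cdots\}$ of days on one channel. Its *rate* $\rho(X)$ is the fraction of days that it contains. Its *guarantee* $\gamma_X(a)$ is the least number of its days in a block of $a$ consecutive days. A whole channel has rate 1 and guarantee $a$.

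We use two operations.

- *Splitting $X$ at* a rational $y\in[0,1]$ yields $X'=\{x_i:\lfloor iy\rfloor>\lfloor(i-1)y\rfloor\}$ and $X''=X\setminus X'$. The rates are $y\rho(X)$ and $(1-y)\rho(X)$.
- *Unfolding $X$ into $k$ parts* partitions the days $x_i$ by the residue of $i$ modulo $k$. Each part has rate $\rho(X)/k$.

**Lemma 8.** *Let $a,k,\mu$ be positive integers.*

1. *After splitting at $y$, we have $\gamma_{X'}(a)\ge\lfloor y\gamma_X(a)\rfloor$ and $\gamma_{X''}(a)\ge\lfloor(1-y)\gamma_X(a)\rfloor$.*
2. *If $\gamma_X(a)\ge k\mu$, each part of the unfolding into $k$ parts has guarantee at least $\mu$ for $a$.*
3. *If $\gamma_X(a)\ge k\mu-1$, the union of any $r$ of these parts has guarantee at least $r\mu-1$ for $a$.*

*Proof.* Every block of $a$ days contains $t=\gamma_X(a)$ days of $X$ with consecutive indices $i_0+1,\dots,i_0+t$. Exactly $\lfloor(i_0+t)y\rfloor-\lfloor i_0y\rfloor$ of them lie in $X'$. This number is $\lfloor ty\rfloor$ or $\lceil ty\rceil$, and $t-\lceil ty\rceil=\lfloor t(1-y)\rfloor$. This proves the first claim.

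A run of $k\mu$ consecutive indices contains each residue $\mu$ times. A run of $k\mu-1$ indices lacks only one of these occurrences. The other two claims follow. $\square$

In particular, if $\gamma_X(a)\ge k$, then $X$ unfolds into $k$ seats for $a$. The *waste* of this step is $\rho(X)-k/a$.

Now fix $g$ and $W$ as in Lemma 6. Put $c=W/g$ and $m=g-1$, and note that $1\le c\le g/2$. For each period $a\in[W,2W)$, define
$$j(a)=c+(a\bmod c),\qquad \mu(a)=\lfloor a/c\rfloor-1,\qquad \xi(a)=j(a)/a .$$
Then
$$a=c\,\mu(a)+j(a),\qquad 1\le j(a)<g,\qquad m\le\mu(a)\le2m,\qquad 0<\xi(a)<2/g. \tag{1}$$

Cut $[0,2/g)$ into $2g$ intervals of length $1/g^2$, and classify the $W$ periods by the interval that contains $\xi(a)$. Divide each class into as few *groups* of at most $c$ periods as possible. This gives at most $2g+W/c=3g$ groups.

Consider one group $p_1,\dots,p_s$, where $s\le c$. Write $j_q,\mu_q,\xi_q$ for $j(p_q),\mu(p_q),\xi(p_q)$, and order the group so that
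$$\xi_1\le\cdots\le\xi_s\le\xi_1+1/g^2 .$$
To open a channel at *level* $u\in\{1,\dots,s\}$, split it at $\xi_u$. The first part is the remainder. Unfold the second part into $c$ containers, each of rate $\sigma=(1-\xi_u)/c$. The remainder and the containers inherit the level $u$.

By (1), we have $\mu_q/p_q=(1-\xi_q)/c$. Hence
$$\sigma-\frac{\mu_q}{p_q}=\frac{\xi_q-\xi_u}{c}\le\frac1{cg^2}\qquad\text{for every }q. \tag{2}$$

**Lemma 9.** *Consider a channel of level $u$ and a period $p_q$ of its group.*

1. *If $q\le u$, the remainder yields $j_q$ seats for $p_q$, with waste at most $1/g^2$.*
2. *If $q\ge u$, each container yields $\mu_q$ seats for $p_q$, with waste at most $1/(cg^2)$.*
3. *For every $q$, the union of any $r$ containers has guarantee at least $r\mu_q-1$ for $p_q$.*

*Proof.* If $q\le u$, the remainder has guarantee at least $\lfloor\xi_up_q\rfloor\ge j_q$. The waste is $\xi_u-\xi_q\le1/g^2$.

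The second part of the split has guarantee at least
$$\lfloor(1-\xi_u)p_q\rfloor=\lfloor c\mu_q+(\xi_q-\xi_u)p_q\rfloor .$$
This is at least $c\mu_q$ if $q\ge u$. It is always at least $c\mu_q-1$, because $p_q<2W\le g^2$. Now apply Lemma 8 and (2). $\square$

If $q<u$, using the containers separately may lose one seat in each of them. The third claim shows that together they fall short by only one. The next lemma uses this to make them fit the whole group.

**Lemma 10** (Repair). *Let $r\ge1$ unused containers come from one channel. Their union can be partitioned into one* offcut *and $r-1$* repaired containers *such that, for every $q$, the offcut yields $\mu_q-2\ge1$ seats for $p_q$ and each repaired container yields $\mu_q$ seats for $p_q$. Whichever periods of the group use these $r$ streams, their total waste is at most $r/(cg^2)+4/W$.*

*Proof.* Let $Y$ be the union, and split it at
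$$y=\frac{(r-1)m}{rm-1},\qquad\text{so that}\qquad 1-y=\frac{m-1}{rm-1}.$$
The offcut is $Y''$. If $r\ge2$, unfold $Y'$ into $r-1$ repaired containers. If $r=1$, then $Y'$ is empty.

Since $\mu_q\ge m$, we have $(r\mu_q-1)/(rm-1)\ge\mu_q/m$. Together with $\mu_q\le2m$, this gives
$$y(r\mu_q-1)\ge(r-1)\mu_q,\qquad (1-y)(r\mu_q-1)\ge\mu_q-\frac{\mu_q}{m}\ge\mu_q-2 .$$
The numbers of seats follow from Lemmas 8 and 9. Also $\mu_q-2\ge g-3\ge1$.

The offcut has rate $(1-y)r\sigma\le\sigma$. By (2), its waste is at most $1/(cg^2)+2/W$.

A repaired container has rate $yr\sigma/(r-1)=\sigma+\sigma/(rm-1)$. By (2), its waste is at most $1/(cg^2)+\sigma/(rm-1)$. Over the $r-1$ repaired containers, the second terms sum to at most $\sigma/m\le1/(cm)\le2/W$. $\square$

## 4 The Online Algorithm

We first describe the algorithm for Lemma 6. Put $b=g^2/W=g/c$, which is a positive integer.

Each period keeps a supply of spare seats. Each group keeps a stack of remainders and the unused containers of its most recently opened channel. The remainder at position $i$ of the stack, counted from the bottom, always has level $\lceil i/b\rceil$. Initially nothing is stored.

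An arriving task of period $p_q$ takes a spare seat for $p_q$. If there is none, we first create seats by the first applicable rule below. Here $z$ is the current height of the group's stack.

1. If $z>(q-1)b$, pop the top remainder and unfold it into $j_q$ seats.
2. If the group has a container that is repaired or has level at most $q$, unfold it into $\mu_q$ seats.
3. If the group has any containers, repair all of them and unfold the offcut into $\mu_q-2$ seats.
4. Otherwise, open a channel at level $\lceil(z+1)/b\rceil$. Push its remainder, and unfold one of its containers into $\mu_q$ seats.

*Proof of Lemma 6.* In rule 1, the popped remainder has level at least $q$. In rules 2–4, we have $z\le(q-1)b$, so the channel opened by rule 4 has level at most $q$. By Lemmas 9 and 10, every rule creates at least one seat for $p_q$. All seats on a channel are disjoint, so the schedule is valid.

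At any time, the $C$ opened channels are partitioned into used seats, spare seats, stored remainders, and stored containers. The used seats have total value $\mathrm D(A)$. Adding up rates gives
$$C=\mathrm D(A)+(\text{value of spare seats})+(\text{rate of stored streams})+(\text{total waste}). \tag{3}$$
We bound the last three terms.

*Spare seats.* By (1), each of the $W$ periods has fewer than $2g$ spare seats, each of value at most $1/W$. Their total value is at most $2g$.

*Stored streams.* A push happens only when $z\le(q-1)b$. The height of a stack therefore never exceeds $sb\le cb=g$, and by (1) its remainders have total rate at most 2. The stored containers of a group lie on one channel, so their total rate is at most 1. Over all groups, the stored rate is at most $9g$.

*Waste.* The stack height serves as a potential that pays for repairs. Suppose that rule 3 repairs a channel of level $u$. Since rule 2 did not apply, this channel has not been repaired before and $u>q$. Just after the channel was opened, the height exceeded $(u-1)b$. Now it is at most $(q-1)b\le(u-2)b$. Thus, at least $b$ remainders of this group were popped between the opening and the repair.

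For different repairs in one group, these time intervals are disjoint, because a new channel is opened only when no container is left. Each channel supplies one remainder. Hence there are at most $C/b$ repairs in total.

By Lemmas 9 and 10, each channel wastes at most $1/g^2+c\cdot1/(cg^2)=2/g^2$, plus $4/W$ if it is repaired. The total waste is at most
$$\frac{2C}{g^2}+\frac Cb\cdot\frac4W=\frac{6C}{g^2}.$$
Substituting the three bounds into (3) proves the lemma. $\square$

*Proof of Lemma 5.* When period $a$ has no spare seat, open a channel and unfold it into $a$ seats. Each of the $g-1$ periods then has at most one channel that is not full. $\square$

*Proof of Theorem 2.* First fix $g$, and consider an instance of density $D$. Apply Lemma 7. Schedule the resulting tasks by Lemma 5 and by one copy of Lemma 6 for each of the $\log g$ values of $W$, all on separate channels. The total number $C$ of channels satisfies
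$$C\le\Bigl(1+\frac2{g^2}\Bigr)D+g+\frac{6C}{g^2}+11g\log g .$$
Hence $(1-6/g^2)(C-D)\le8D/g^2+12g\log g$. Since $g\ge4$,
$$C-D\le13D/g^2+20g\log g. \tag{4}$$

Now work in phases $g=4,8,16,\dots$, each on new channels. Phase $g$ ends as soon as the tasks received during it have density at least $g^3\log g$. Their density is then at most $g^3\log g+1$. By (4), the excess of the phase is at most $34g\log g$, whether or not the phase is completed.

If $G$ is the last phase, the total excess is at most $68G\log G$. For $G\ge8$, the preceding phase was completed, so $H\ge(G/2)^3\log(G/2)$. Therefore
$$(G\log G)^3=(G^3\log G)\log^2G=O(H\log^2H). \qquad\square$$

Corollary 4 follows because the tasks on one channel have density at most 1. Every set of days produced by the algorithm is periodic and is specified by the operations that created it.

## 5 The Lower Bound

The proof of Theorem 3 shows that a small excess forces two incompatible behaviors. Most tasks must repeat with exactly their own period for long stretches. However, the free days of a half-full channel contain long progressions for only a few prime periods. The second fact comes from the following form of the large sieve.

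**Theorem 11** (see Montgomery and Vaughan [13]). *Let $F$ be a set of $Z$ integers in an interval of $L$ consecutive integers. Let $Z(p,r)$ count the elements of $F$ congruent to $r$ modulo $p$. For every $Q\ge1$,*
$$\sum_{p\le Q,\ p\text{ prime}}\ p\sum_{r=0}^{p-1}\Bigl(Z(p,r)-\frac Zp\Bigr)^2\le(L+Q^2)Z .$$

In this section, $W$ is a large multiple of 4, and $\mathcal P$ is the set of primes in $(W,2W]$. All periods belong to $\mathcal P$.

Cut $\mathbb N$ into consecutive *epochs* of $L=4W^2$ days. A *$p$-line* of an epoch is the intersection of the epoch with a residue class modulo $p$. A task of period $p$ is *rigid* in an epoch if its days there form a $p$-line. A channel is *loaded* if its tasks have density at least $1/2$.

**Lemma 12.** *If a loaded channel has $Z$ free days in an epoch, then these days contain at most $256WZ/L$ lines, counted over all $p\in\mathcal P$.*

*Proof.* A task of period $p$ uses at least $\lfloor L/p\rfloor\ge L/(2p)$ days of the epoch. Thus $Z\le3L/4$.

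Apply Theorem 11 to the free days, with $Q=2W$. The right-hand side is $2LZ$. Since $L/p\ge8$, a free $p$-line with residue $r$ satisfies
$$Z(p,r)-\frac Zp\ge\frac Lp-1-\frac{3L}{4p}\ge\frac L{8p}.$$
It therefore contributes at least $L^2/(64p)\ge L^2/(128W)$ to the left-hand side. $\square$

**Lemma 13.** *Consider a valid schedule for $n$ tasks with excess $E$. Averaged over the first $M$ epochs, the number of tasks that are not rigid is at most $8W^3E+2Wn/M$.*

*Proof.* Let $T=ML$. Consider a task $i$ of period $p$ that uses $n_i$ of the first $T$ days. Let $e_i$ count the gaps shorter than $p$ between successive ones of these days.

The first of these days is at most $p$, so the last is at most $n_ip-e_i$. The last day also exceeds $T-p$. Hence
$$0\le e_i\le p\,(n_i-T/p+1).$$
The sum of all $n_i$ is at most $T$ times the number of channels. Summing over the tasks and using $p\le2W$ gives
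$$\sum_ie_i\le2W(TE+n).$$

The task appears among the first $p$ days and among the last $p$ days of each epoch. If no short gap lies within the epoch, the task is therefore rigid there. So task $i$ fails to be rigid in at most $e_i$ of the $M$ epochs. Dividing by $M$ gives the bound. $\square$

*Proof of Theorem 3.* We use a random instance consisting of $K=W^2|\mathcal P|$ batches. For each batch, choose $p\in\mathcal P$ uniformly and independently, and present $W/4$ tasks of period $p$. Every batch has density in $[1/8,1/4)$. The total number of tasks is $n=KW/4$.

Let $E_k\ge0$ be the excess after $k$ batches, and put
$$x=\max_{0\le k\le K}\mathbb E[E_k].$$
The expectation is over both the instance and the algorithm. Call a task *late* if its channel was already loaded when its batch began. We count the late tasks in two ways.

*There are many late tasks.* On each channel, the tasks that are not late have density less than $1/2+1/4$. Let $D\ge K/8$ be the final density, so there are $D+E_K$ channels. The late tasks have density at least
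$$D-\tfrac34(D+E_K)\ge\frac K{32}-\frac34E_K .$$
Each task has density below $1/W$. The expected number of late tasks is thus at least $W(K/32-3x/4)$.

*Few late tasks are rigid.* Condition on the schedule before batch $k$. The prime $p$ of this batch is still uniform in $\mathcal P$. Late tasks of the batch that are rigid in a given epoch occupy distinct $p$-lines. These lines lie on loaded channels and were free before the batch.

Let $T=ML$. A task of period $a$ uses at least $T/a-1$ of the first $T$ days. Before batch $k$, the channels in use therefore have at most $TE_{k-1}+n$ free days in total among their first $T$ days.

Now sum Lemma 12 over the loaded channels and the first $M$ epochs, and average over $p$ and over the epochs. The conditional expectation of the average number of rigid late tasks in batch $k$ is at most
$$\frac{256W}{|\mathcal P|}\Bigl(E_{k-1}+\frac nT\Bigr).$$

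*Conclusion.* In each epoch, a late task is either rigid or counted by Lemma 13. Take expectations, sum over the batches, and let $M\to\infty$. We obtain
$$W\Bigl(\frac K{32}-\frac34x\Bigr)\le\frac{256WK}{|\mathcal P|}\,x+8W^3x .$$
With $K=W^2|\mathcal P|$, this gives $W^2|\mathcal P|/32\le265W^2x$, so $x\ge|\mathcal P|/8480$.

Hence, for some $k$ and some fixed choice of the first $k$ primes, the expected excess of the algorithm is at least $|\mathcal P|/8480$. Let $A$ consist of these $k$ batches. Its density is at most $W^2|\mathcal P|$.

The prime number theorem gives $|\mathcal P|=\Theta(W/\log W)$. For large $h$, we can thus choose $W=\Theta((h\log h)^{1/3})$ with $W^2|\mathcal P|\le h$. Then $|\mathcal P|=\Omega(h^{1/3}/\log^{2/3}h)$, as required.

It remains to schedule $A$ offline. Sort the tasks by period. Repeatedly let $a$ be the smallest remaining period, and place the next $a$ tasks, or all remaining tasks if there are fewer, on a new channel with repetition length $a$.

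If the following channel starts with period $a'$, the current channel has density at least $a/a'\ge1-\ln(a'/a)$. These logarithms sum to at most $\ln2$. The number of channels is therefore at most $\mathrm D(A)+1+\ln2<\mathrm D(A)+2$. $\square$

## 6 Discussion

Theorems 2 and 3 show that the optimal online excess is $H^{1/3}$ up to a factor of $\log^{2/3}H$ in either direction. We have not determined the exact power of the logarithm.

Theorem 2 remains valid if tasks may migrate between channels, or if the days on a channel may be rearranged after each arrival. The proof of Theorem 3 covers neither relaxation. It also does not cover unit-fraction bin packing, where the optimal online excess now lies between $\Omega(\log H)$ and $O(H^{1/3}\log^{2/3}H)$. Whether polylogarithmic excess is possible there remains open.
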